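\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Squares and the large sieve]{Averages along the Square Integers via the Large Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Lacey and Yang proved that the average $A_Nf(x)=\frac1N\sum_{k=1}^Nf(x+k^2)$ satisfies a scale free $\ell^p$ improving inequality for $3/2<p\le2$. We give a short, self-contained proof which uses no circle method, no Weyl or Gauss sums, and no interpolation theorem. A second moment is reduced to counting congruent pairs in a set. The small moduli are handled by the divisor bound, and the large moduli by the large sieve. The same count reaches the endpoint $p=3/2$. We also shorten the proof of the sparse bound for the associated maximal function.
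\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Averaging over a curved submanifold improves integrability, as Littman \cite{Lit} and Strichartz \cite{Str} showed for spheres. Han, Lacey and Yang \cite{HLY} found the corresponding inequality for the square integers, uniformly in the scale and in the sharp open range of exponents. The purpose of this note is to prove their theorem by an elementary count.

For a function $f$ on $\Z$ and an interval $I=[a,b]\cap\Z$, put
\[
A_Nf(x):=\frac1N\sum_{k=1}^Nf(x+k^2),\qquad
\la f\ra_{I,p}:=\Bigl(\frac1{|I|}\sum_{x\in I}|f(x)|^p\Bigr)^{1/p},
\]
and $2I:=[a,2b-a+1]\cap\Z$. When $|I|=N^2$, the values of $A_Nf$ on $I$ involve only those of $f$ on $2I$. The main theorem is \cite[Theorem 1.1]{HLY}.

\begin{thm}\label{t:improving}
Let $3/2<p\le2$ and $p'=p/(p-1)$. If $N\ge1$, $|I|=N^2$, and $f$ is supported on $2I$, then
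\[
\la A_Nf\ra_{I,p'}\le C_p\la f\ra_{2I,p},
\]
where $C_p$ depends only on $p$. For $1<p<3/2$ no such constant exists.
\end{thm}

The second theorem of \cite{HLY} concerns $Af:=\sup_N|A_Nf|$. A family $\mathcal I$ of intervals is \emph{sparse} if there are pairwise disjoint sets $E_I\subset I$, for $I\in\mathcal I$, with $|E_I|>|I|/4$. Write
\[
\Lambda_{\mathcal I,r,s}(f,g):=\sum_{I\in\mathcal I}|I|\,\la f\ra_{2I,r}\la g\ra_{I,s}.
\]

\begin{thm}\label{t:sparse}
Let $(1/r,1/s)$ be an interior point of the triangle $\mathbf Z$ with vertices $(0,1)$, $(1,0)$, $(2/3,2/3)$. For all indicator functions $f,g$,
\[
(Af,g)\lesssim_{r,s}\sup_{\mathcal I\ \mathrm{sparse}}\Lambda_{\mathcal I,r,s}(f,g).
\]
\end{thm}

The original proof of Theorem \ref{t:improving} combines the circle method, in the sharp form of Fiedler, Jurkat and K\"orner \cite{FJK}, with a long analysis of Gauss sums. Han, Kova\v c, Lacey, Madrid and Yang \cite{HKLMY} (see also \cite{Mad}) later deduced it in a few lines from the sharp bounds for the fractional integral along the squares \cite{SW1,SW2,Ob,IW}. Those bounds imply the theorem at once, and they in turn rest on the circle method.

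The closest elementary arguments are due to Oberlin \cite{Ob} and to Dendrinos, Hughes and Vitturi \cite{DHV}. They count representations as a difference of two squares by the divisor bound. For $A_N$ this loses a factor $N^\eps$, so the result is not scale free. Such losses have been removed by returning to the circle method, as Dasu, Demeter and Langowski \cite{DDL} do for the paraboloid and Huang and Yu \cite{HY1,HY2} do for cubes and higher powers.

\bigskip
Our proof of Theorem \ref{t:improving} starts from the same second moment as the elementary arguments. If $y-z=k^2-l^2$, then $y\equiv z \pmod{k+l}$. So it suffices to count the pairs in a set $F$ that are congruent modulo $b$, summed over $b\le2N$. The large sieve reduces this to moduli no larger than the reciprocal of the density of $F$. The divisor bound then loses a small power of the density instead of a power of $N$, and that loss is harmless.

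The ingredients are classical. This use of the large sieve is modelled on the Barban--Davenport--Halberstam theorem \cite[Ch.~29]{Dav}. Moments of a truncated divisor function were used to remove $\eps$-losses by Bourgain \cite{B93}, and for improving estimates in \cite{DDL}. We include proofs of both ingredients.

For Theorem \ref{t:sparse} we keep the stopping time and the High Low scheme of \cite{HLY}, and we quote the same two maximal theorems of Bourgain. There are two savings. Theorem \ref{t:improving} disposes of the small scales, so Weyl's inequality can replace \cite{FJK}. And the Low Pass estimate, which fills \S4 of \cite{HLY}, takes one paragraph.

\bigskip
In \S\ref{s:prelim} we state one core estimate for each theorem and deduce the theorems. The first estimate is proved in \S\ref{s:count}, which completes the proof of Theorem \ref{t:improving}. The second is proved in \S\ref{s:sparse}. The endpoint $p=3/2$ is treated in \S\ref{s:comp}.

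\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
We write $e(t)=e^{2\pi it}$, $\widehat f(\xi)=\sum_xf(x)e(-x\xi)$, $(f,g)=\sum_x\overline{f(x)}g(x)$, and $S_N:=NA_N$. The number $\eps>0$ is arbitrarily small, and implied constants may depend on it and on the exponents.

Let $[q_1,\dots,q_m]$ be the least common multiple and $d(n)$ the number of divisors. The divisor bound $d(n)\lesssim n^\eps$ gives, for $J\ge1$,
\begin{equation}\label{e:lcm}
\sum_{q_1,\dots,q_m\le J}\frac1{[q_1,\dots,q_m]}\le\sum_{n\le J^m}\frac{d(n)^m}n\lesssim_mJ^\eps .
\end{equation}

\subsection{The Core Estimates}
The improving inequality follows from a second moment bound.

\begin{lemma}\label{l:core}
Let $F$ be a nonempty subset of an interval of length $2N^2$, with density $\alpha=|F|/(2N^2)$. Then
\[
\sum_{x\in\Z}S_N\chi_F(x)^2\lesssim\alpha^{-\eps}|F|\max(N,|F|).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:improving}]
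Let $F\subset2I$ have density $\alpha$. Since $S_N\chi_F\le\min(N,|F|)$, the lemma gives $\sum_xS_N\chi_F(x)^3\lesssim\alpha^{-\eps}N|F|^2=4\alpha^{2-\eps}N^5$. Hence
\begin{equation}\label{e:sets}
\la A_N\chi_F\ra_{I,3}\lesssim\alpha^{2/3-\eps}.
\end{equation}
Now let $\la f\ra_{2I,p}=1$. The set $F_j=\{|f|>2^j\}$ has density at most $2^{-jp}$ in $2I$, and $|f|\le1+\sum_{j\ge0}2^j\chi_{F_j}$. Choose $\eps$ so that $p(2/3-\eps)>1$. As $p'<3$,
\[
\la A_Nf\ra_{I,p'}\le\la A_Nf\ra_{I,3}\lesssim1+\sum_{j\ge0}2^{j}2^{-jp(2/3-\eps)}\lesssim1 .
\]

For the last assertion take, as in \cite{HLY}, $I=[0,N^2-1]$ and $f=\chi_{\{1,4,\dots,N^2\}}$. Then $A_Nf(0)=1$, so the inequality forces $N^{-2/p'}\lesssim N^{-1/p}$ for all $N$. This means $p\ge3/2$.
\end{proof}

For the maximal function we use the weighted averages
\[
B_Nf(x):=\frac1{N^2}\sum_{k=1}^N(2k-1)f(x+k^2),\qquad N\in\{1,2,4,\dots\}.
\]
For $f\ge0$ we have $B_Nf\le2A_Nf$ and $\sum_{N/2<k\le N}f(x+k^2)\le NB_Nf(x)$. The latter gives $Af\le4\sup_NB_Nf$.

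Fix $f=\chi_F$, $g=\chi_G$, and a $4$-adic interval $E=[4^nj,4^n(j+1))\cap\Z$. Call a $4$-adic interval $I\subset E$ \emph{good} if $\la f\ra_{2I,1}\le8\la f\ra_{2E,1}$. In particular $E$ is good. Put
\[
B^Ef:=\chi_E\max_{N^2\le|E|}B_Nf,\qquad
B^E_\circ f:=\max_{I\ \mathrm{good}}\chi_I\,B_{\sqrt{|I|}}f .
\]

\begin{lemma}\label{l:key}
For $(1/r,1/s)$ in the interior of $\mathbf Z$, we have $(B_\circ^Ef,g)\lesssim|E|\la f\ra_{2E,r}\la g\ra_{E,s}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:sparse}]
Let $\mathcal C(E)$ consist of the maximal $4$-adic subintervals of $E$ that are not good. Every $4$-adic $I\subset E$ is good or lies in one of these, so
\[
B^Ef\le B^E_\circ f+\sum_{I\in\mathcal C(E)}B^If .
\]
The intervals $2I$, for $I\in\mathcal C(E)$, lie in $2E$. Some subfamily of them has the same union and overlap at most two. Summing the failure of goodness over this subfamily gives $\sum_{I\in\mathcal C(E)}|I|\le|E|/2$.

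Apply Lemma \ref{l:key} to the first term, and repeat the construction inside each $I\in\mathcal C(E)$. The process terminates and yields $(B^Ef,g)\lesssim\Lambda_{\mathcal I,r,s}(f,g)$. The family $\mathcal I$ of all intervals used is sparse, with $E_I=I\setminus\bigcup\mathcal C(I)$. Sum over the disjoint $4$-adic intervals $E$ of length $4^n$, and let $n\to\infty$.
\end{proof}

\section{Proof of Lemma \ref{l:core}}\label{s:count}

Translate $F$ into $[1,2N^2]$, put $\phi=\widehat{\chi_F}$, and define
\[
V(q):=\#\{(y,z)\in F^2:y\equiv z\ (\mathrm{mod}\ q)\},\qquad
W(q):=\sum_{\substack{1\le a\le q\\(a,q)=1}}|\phi(a/q)|^2 .
\]
By orthogonality, and reduction of the fractions $c/b$ to lowest terms,
\begin{equation}\label{e:VW}
V(b)=\frac1b\sum_{c=1}^b|\phi(c/b)|^2=\frac1b\sum_{q\mid b}W(q).
\end{equation}
In particular $W(q)/q\le V(q)$. We need one estimate for each of $V$ and $W$.

\subsection{The Small Moduli}

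\begin{lemma}\label{l:small}
For $J\ge1$, we have $\sum_{q\le J}\bigl(V(q)-|F|\bigr)\lesssim(J/\alpha)^\eps|F|^2$.
\end{lemma}

\begin{proof}
Let $d_J(h)$ count the divisors $q\le J$ of $h$. The left side is the sum of $d_J(|y-z|)$ over distinct $y,z\in F$. Fix an integer $m\ge1/\eps$. By \eqref{e:lcm},
\[
\sum_{h=1}^{2N^2}d_J(h)^m\le\sum_{q_1,\dots,q_m\le J}\frac{2N^2}{[q_1,\dots,q_m]}\lesssim N^2J .
\]
So for each $y\in F$, H\"older's inequality bounds the sum over $z$ by a multiple of $|F|^{1-1/m}(N^2J)^{1/m}\le(J/\alpha)^\eps|F|$.
\end{proof}

\subsection{The Large Moduli}
The next lemma is the large sieve inequality, with Gallagher's proof \cite{Gal}.

\begin{lemma}\label{l:sieve}
We have $\sum_{q\le2N}W(q)\lesssim N^2|F|$.
\end{lemma}

\begin{proof}
The reduced fractions $\theta=a/q$ with $q\le2N$ are separated modulo $1$ by at least $\delta=(2N)^{-2}$. By the fundamental theorem of calculus,
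\[
|\phi(\theta)|^2\le\int_\theta^{\theta+\delta}\bigl(\delta^{-1}|\phi|^2+2|\phi\phi'|\bigr).
\]
Sum over $\theta$ and apply Cauchy--Schwarz. By Parseval, $\|\phi\|_{L^2(\T)}=|F|^{1/2}$ and $\|\phi'\|_{L^2(\T)}\le4\pi N^2|F|^{1/2}$.
\end{proof}

\subsection{The Count}
The sum $\sum_xS_N\chi_F(x)^2$ is the number of solutions of
\begin{equation}\label{e:quad}
y-z=(k-l)(k+l),\qquad y,z\in F,\quad1\le k,l\le N .
\end{equation}
Put $M=|F|^{1/2}$. At most $M^2|F|=|F|^2$ solutions have $k+l\le M$. At most $V(b)$ solutions have $k+l=b$, because then $y\equiv z\pmod b$, and $y,z,b$ determine $k$ and $l$. By \eqref{e:VW},
\[
\sum_{M<b\le2N}V(b)=\sum_{q\le2N}\frac{W(q)}q\sum_{M/q<n\le2N/q}\frac1n
\le\Bigl(1+\log\frac{2N}M\Bigr)\sum_{q\le2N}\frac{W(q)}q .
\]
Since $2N/M=\sqrt{2/\alpha}$, the factor in front is $O(\alpha^{-\eps})$. Split the last sum at $J=\min(N,1/\alpha)$, and use the two lemmas:
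\[
\sum_{q\le2N}\frac{W(q)}q\le\sum_{q\le J}V(q)+\frac1J\sum_{q\le2N}W(q)
\lesssim J|F|+\alpha^{-2\eps}|F|^2+\frac{N^2}J|F| .
\]
Here $J\le N$ and $N^2/J=\max(N,|F|/2)$. This proves Lemma \ref{l:core}, with $3\eps$ in place of $\eps$, and with it Theorem \ref{t:improving}. \qed

\section{Sparse bounds}\label{s:sparse}

We prove Lemma \ref{l:key}. In this section $N,Q,J$ are powers of two, and $\|t\|$ is the distance from $t$ to $\Z$. We quote three published results.

\begin{enumerate}
\item[(W)] \emph{Weyl's inequality} \cite[Lemma 2.4]{V}. If $(a,q)=1$ and $|\xi-a/q|\le q^{-2}$, then
$\bigl|\sum_{k\le K}e(k^2\xi)\bigr|\lesssim K^\eps(K^2/q+K+q)^{1/2}$.
\item[(B1)] \emph{Bourgain's maximal theorem} \cite{B89}. The operator $A$ is bounded on $\ell^p(\Z)$ for $p>1$.
\item[(B2)] \emph{Bourgain's multi-frequency inequality} \cite[\S4]{B89}. Let $\Theta\subset\T$ be a $\delta$-separated set of $K$ points, and $R_j=\{\xi:\operatorname{dist}(\xi,\Theta)\le2^{-j}\}$. Then
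\[
\Bigl\|\sup_{j:\,2^{-j}<\delta/2}\bigl|(\chi_{R_j}\widehat h)^\vee\bigr|\Bigr\|_{\ell^2}\lesssim(\log2K)^2\|h\|_{\ell^2}.
\]
\end{enumerate}

Let $\mathcal R_Q\subset\T$ be the set of fractions with denominator at most $Q$. The Gauss sum $\gamma(c/b):=\frac1b\sum_{l=1}^be(cl^2/b)$ depends only on the point $c/b\in\T$, and satisfies the classical bound $|\gamma(a/q)|\le\sqrt{2/q}$ for $(a,q)=1$. The Low Pass term is
\[
L_{N,J}f(x):=\frac1{N^2}\sum_{n=1}^{N^2}\sigma_J(n)f(x+n),\qquad
\sigma_J(n):=\sum_{\theta\in\mathcal R_J}\gamma(\theta)e(-\theta n).
\]

\subsection{The Low Pass Estimate}
The following lemma plays the role of \cite[Lemma 4.2]{HLY}. Its first step, M\"obius inversion, also appears in \cite[Lemma 3.1]{HY1}.

\begin{lemma}\label{l:low}
Uniformly in $n\in\Z$, we have $|\sigma_J(n)|\lesssim J^{1+\eps}$.
\end{lemma}

\begin{proof}
Let $H_q$ be the part of $\sigma_J(n)$ coming from reduced denominator $q$. Let $\nu_b$ be the number of roots of $l^2\equiv n\pmod b$. Orthogonality gives $\nu_b=\sum_{c=1}^b\gamma(c/b)e(-cn/b)=\sum_{q\mid b}H_q$. By M\"obius inversion, $|H_q|\le\sum_{b\mid q}\nu_b$, and so $|\sigma_J(n)|\le J\sum_{b\le J}\nu_b/b$. If $l_0$ is one root modulo $b$, then every root $l$ has $b\mid(l-l_0)(l+l_0)$. Thus $b=b_1b_2$ with $b_1\mid l-l_0$ and $b_2\mid l+l_0$. These conditions determine $l$ modulo $[b_1,b_2]$, so $\nu_b/b\le\sum_{b_1b_2=b}1/[b_1,b_2]$. Apply \eqref{e:lcm} with $m=2$.
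\end{proof}

\subsection{The High Pass Estimate}
This is Bourgain's $\ell^2$ argument \cite{B89}, with the dependence on $J$ recorded.

\begin{lemma}\label{l:high}
We have $\bigl\|\sup_{N\ge J^4}|(B_N-L_{N,J})f|\bigr\|_{\ell^2}\lesssim J^{-1/2+\eps}\|f\|_{\ell^2}$.
\end{lemma}

\begin{proof}
Put $D_N(t)=N^{-2}\sum_{n=1}^{N^2}e(nt)$, so that $|D_N(t)|\le(2N^2\|t\|)^{-1}$. The multipliers of $B_N$ and $L_{N,Q}$ are
\[
\mu_N(\xi)=\frac1{N^2}\sum_{k=1}^N(2k-1)e(k^2\xi),\qquad
\lambda_{N,Q}(\xi)=\sum_{\theta\in\mathcal R_Q}\gamma(\theta)D_N(\xi-\theta).
\]
The set $\mathcal R_Q$ is $Q^{-2}$-separated and has at most $Q^2$ points. So if $\Theta\subset\mathcal R_Q$, and $\theta_\xi$ is a point of $\Theta$ nearest to $\xi$, then
\begin{equation}\label{e:nearest}
\sum_{\theta\in\Theta}\gamma(\theta)D_N(\xi-\theta)=\gamma(\theta_\xi)D_N(\xi-\theta_\xi)+O(Q^4N^{-2}).
\end{equation}

\smallskip\emph{Step 1.} Let $Q=Q_N$ be the largest power of two with $Q^3\le N$. We claim that
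\begin{equation}\label{e:approx}
\|\mu_N-\lambda_{N,Q_N}\|_{L^\infty}\lesssim N^{-1/7}.
\end{equation}
Take $\Theta=\mathcal R_Q$ and write $\xi=\theta_\xi+t$, with $|t|\le1/2$. By \eqref{e:nearest}, it suffices to compare $\mu_N(\xi)$ with $\gamma(\theta_\xi)D_N(t)$.

Suppose that $|t|\le Q/N^2$. The sequence $e(\theta_\xi k^2)-\gamma(\theta_\xi)$ has mean zero and period at most $Q$, so its partial sums are $O(Q)$. The sequence $(2k-1)e(tk^2)$, $k\le N$, has supremum and total variation $O(NQ)$. Partial summation gives $\mu_N(\xi)=\gamma(\theta_\xi)\mu_N(t)+O(Q^2/N)$. Also $\mu_N(t)=D_N(t)+O(N|t|)$, because $((k-1)^2,k^2]$ contains $2k-1$ integers. Both errors are $O(N^{-1/3})$.

Suppose that $|t|>Q/N^2$. Then $|D_N(t)|\le1/Q\lesssim N^{-1/3}$. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le N^2/Q$ and $|\xi-a/q|\le Q/(qN^2)$. It is closer to $\xi$ than $\theta_\xi$, so $q>Q$. By (W) and partial summation, $|\mu_N(\xi)|\lesssim N^\eps Q^{-1/2}\lesssim N^{-1/7}$. This proves \eqref{e:approx}.

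\smallskip\emph{Step 2.} Fix $Q\ge2$ and take $\Theta=\mathcal R_Q\setminus\mathcal R_{Q/2}$, on which $|\gamma|\le2Q^{-1/2}$. We have
\[
D_N(t)=\chi_{\{\|t\|\le N^{-2}\}}+O\bigl(\min\{N^2\|t\|,(N^2\|t\|)^{-1}\}\bigr),
\]
and the errors have a bounded sum over dyadic $N$. So by \eqref{e:nearest},
\[
(\lambda_{N,Q}-\lambda_{N,Q/2})(\xi)=\gamma(\theta_\xi)\chi_{\{\operatorname{dist}(\xi,\Theta)\le N^{-2}\}}+\mathcal E_N(\xi),
\qquad\sum_{N\ge Q^3}|\mathcal E_N(\xi)|\lesssim Q^{-1/2}.
\]
For the main term use (B2), with $\widehat h(\xi)=\gamma(\theta_\xi)\widehat f(\xi)$. For $\mathcal E_N$, bound the supremum over $N$ by the square sum and use Plancherel. We obtain
\begin{equation}\label{e:block}
\Bigl\|\sup_{N\ge Q^3}|(L_{N,Q}-L_{N,Q/2})f|\Bigr\|_{\ell^2}\lesssim Q^{-1/2}(\log2Q)^2\|f\|_{\ell^2}.
\end{equation}

Finally, for $N\ge J^4$ we have $Q_N\ge J$ and
\[
B_N-L_{N,J}=(B_N-L_{N,Q_N})+\sum_{J<Q\le Q_N}(L_{N,Q}-L_{N,Q/2}).
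\]
Sum \eqref{e:approx} over $N\ge J^4$, which gives $O(J^{-4/7})$, and sum \eqref{e:block} over $Q>J$.
\end{proof}

\subsection{Proof of Lemma \ref{l:key}}
We may assume that $F\subset2E$ and $G\subset E$ are nonempty. Put $\alpha=\la f\ra_{2E,1}$, $\beta=\la g\ra_{E,1}$, and $X=|E|^{-1}(B_\circ^Ef,g)$. Choose $J$ with $J\le(\alpha\beta)^{-1/3}<2J$.

There are $O(J^\eps)$ scales $N<J^4$. For each of them, \eqref{e:sets}, H\"older's inequality and concavity give
\[
\sum_{\substack{I\ \mathrm{good}\\|I|=N^2}}(\chi_IB_Nf,g)
\lesssim\alpha^{2/3-\eps}\sum_{\substack{I\ \mathrm{good}\\|I|=N^2}}|I|\la g\ra_{I,1}^{2/3}
\le\alpha^{2/3-\eps}\beta^{2/3}|E| .
\]
For $N\ge J^4$ write $B_N=L_{N,J}+(B_N-L_{N,J})$. On a good interval of length $N^2$, Lemma \ref{l:low} gives $|L_{N,J}f|\lesssim J^{1+\eps}\alpha$. The other term is controlled by Lemma \ref{l:high} and Cauchy--Schwarz. Altogether,
\[
X\lesssim J^\eps\bigl(\alpha^{2/3-\eps}\beta^{2/3}+J\alpha\beta+J^{-1/2}(\alpha\beta)^{1/2}\bigr)\lesssim(\alpha\beta)^{2/3-2\eps}.
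\]
We also have $X\le\beta$, since $B_Nf\le1$, and $X\lesssim\alpha^{1-\eps}$, by (B1) and H\"older's inequality. For small $\eps$, the point $(1/r,1/s)$ is a convex combination of $(\frac23-2\eps,\frac23-2\eps)$, $(0,1)$ and $(1-\eps,0)$. The corresponding geometric mean of the three bounds is $X\lesssim\alpha^{1/r}\beta^{1/s}$. \qed

\section{Complements}\label{s:comp}

At $p=3/2$, the argument of \cite[\S6]{HLY} gives a restricted weak type estimate with logarithmic factors, and the authors ask about their sharpness. The count of \S\ref{s:count} shows that they can be removed, and that strong type holds. Huang and Yu \cite{HY1,HY2} prove the analogous endpoint for cubes and higher powers by the circle method, and the rearrangement step below also appears there.

\begin{thm}
Theorem \ref{t:improving} holds for $p=3/2$, that is, $\la A_Nf\ra_{I,3}\lesssim\la f\ra_{2I,3/2}$.
\end{thm}

\begin{proof}
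Let $F,G\subset2I$ be nonempty, let $\alpha=|F|/(2N^2)$, and put $u=S_N\chi_F$. We claim that
\[
\sum_xu(x)(u(x)-1)\lesssim\alpha^{-1/6}|F|^2 .
\]
For $|F|\ge N$ this follows from Lemma \ref{l:core}. In general, the left side counts the solutions of \eqref{e:quad} with $y\ne z$, so it is at most $\sum_{b\le2N}(V(b)-|F|)$. If $|F|<N$, then $2N<1/\alpha$, and the claim follows from Lemma \ref{l:small}.

As $u$ takes nonnegative integer values, $u\le\min(u,1)+\sqrt{u(u-1)}$. Cauchy--Schwarz then gives
\begin{equation}\label{e:inc}
(S_N\chi_F,\chi_G)\lesssim\min(|G|,N|F|)+N^{1/6}|G|^{1/2}|F|^{11/12}.
\end{equation}
Since $(S_N\chi_F,\chi_G)=(S_N\chi_{-G},\chi_{-F})$, we may also exchange $F$ and $G$ on the right.

Let $f,g\ge0$ be supported on $2I$, with $\|f\|_{\ell^{3/2}}=\|g\|_{\ell^{3/2}}=1$. The $n$th largest value of $f$ is at most $n^{-2/3}$. Hence $f\le\sum_{i\ge0}2^{-2i/3}\chi_{F_i}$, where $F_i\subset2I$ and $|F_i|\le2^i\le2N^2$. Bound $g$ in the same way, with sets $G_j$. By \eqref{e:inc}, the terms with $i\le j$ contribute to $(S_Nf,g)$ at most a multiple of
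\begin{multline*}
\sum_{2^i\le2N^2}\ \sum_{j\ge i}2^{-2(i+j)/3}\bigl(\min(2^j,N2^i)+N^{1/6}2^{j/2+11i/12}\bigr)\\
\lesssim\sum_{2^i\le2N^2}\bigl(N^{1/3}2^{-i/3}+N^{1/6}2^{i/12}\bigr)\lesssim N^{1/3}.
\end{multline*}
The terms with $i>j$ are symmetric. By duality, $\|S_Nf\|_{\ell^3(I)}\lesssim N^{1/3}\|f\|_{\ell^{3/2}}$, which is the theorem after normalization.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--41.

\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{DDL} S. Dasu, C. Demeter and B. Langowski, \emph{Sharp $\ell^p$-improving estimates for the discrete paraboloid}, arXiv:2002.11758.

\bibitem{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

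\bibitem{DHV} S. Dendrinos, K. Hughes and M. Vitturi, \emph{Some subcritical estimates for the $\ell^p$-improving problem for discrete curves}, arXiv:2012.06247.

\bibitem{FJK} H. Fiedler, W. Jurkat and O. K\"orner, \emph{Asymptotic expansions of finite theta series}, Acta Arith. \textbf{32} (1977), 129--146.

\bibitem{Gal} P. X. Gallagher, \emph{The large sieve}, Mathematika \textbf{14} (1967), 14--20.

\bibitem{HKLMY} R. Han, V. Kova\v c, M. T. Lacey, J. Madrid and F. Yang, \emph{Improving estimates for discrete polynomial averages}, J. Fourier Anal. Appl. \textbf{26} (2020), Paper No. 42.

\bibitem{HLY} R. Han, M. T. Lacey and F. Yang, \emph{Averages along the square integers: $\ell^p$-improving and sparse inequalities}, Tunis. J. Math. \textbf{3} (2021), 517--550. Numbering follows arXiv:1907.05734.

\bibitem{HY1} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for cubic averages}, arXiv:2612.30128.

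\bibitem{HY2} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for averages along higher powers}, arXiv:2612.32825.

\bibitem{IW} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.

\bibitem{Lit} W. Littman, \emph{$L^p$--$L^q$ estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. \textbf{23} (1973), 479--481.

\bibitem{Mad} J. Madrid, \emph{A note about the $\ell^p$-improving property of the average operators}, arXiv:1910.12448.

\bibitem{Ob} D. M. Oberlin, \emph{Two discrete fractional integrals}, Math. Res. Lett. \textbf{8} (2001), 1--6.

\bibitem{SW1} E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis, II: Fractional integration}, J. Anal. Math. \textbf{80} (2000), 335--355.

\bibitem{SW2} E. M. Stein and S. Wainger, \emph{Two discrete fractional integral operators revisited}, J. Anal. Math. \textbf{87} (2002), 451--479.

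\bibitem{Str} R. S. Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. \textbf{148} (1970), 461--471.

\bibitem{V} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
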